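# Blended Dynamics with Bounded Coupling: Sharp PI Gains and Optimal Round Complexity under Sum Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Shim showed that heterogeneous agents under proportional-integral (PI) coupling converge almost as fast as their blended dynamics if the coupling is strong enough. This paper determines how much coupling is needed. For their network and their assumption, the gain required to lose at most $\upsilon$ of the rate drops to the square root of their bound, and the resulting order $\upsilon^{-1/2}$ is optimal. In discrete time, PI coupling applied to a window of iterates recovers the rate with a number of communication rounds per iteration that does not depend on $\upsilon$. For a strongly convex sum of possibly nonconvex costs, this removes the logarithm of the condition number from the best known round complexity and meets the lower bound. If a message may hold only one vector, we reduce that logarithm to any iterated logarithm.

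## 1 Introduction

Suppose that $N$ agents wish to compute the minimizer $w^*$ of

$$F(w)=\frac1N\sum_{i=1}^N f_i(w),\qquad w\in\mathbb R^n,\tag{1}$$

when agent $i$ can evaluate only $\nabla f_i$ and can talk only to its neighbors. No convexity is asked of the $f_i$. Let $\kappa$ be the condition number of $F$, and let $r\ge1$ be the ratio of the local smoothness constant to that of $F$. Our question is how much coupling the agents need in order to keep pace with a centralized method.

In continuous time, PI algorithms for convex local costs go back to Wang and Elia (2010) and Kia et al. (2015). Building on the blended dynamics of J. G. Lee and Shim (2020), Lee and Shim (2021) proved that a PI-coupled network attains the rate $\mu-\upsilon$ whenever its blended dynamics has the rate $\mu$. Their sufficient gain grows at least like $1/\upsilon$. Later work treats restricted strong convexity (Chakrabarti and Baranwal, 2023) and discrete-time designs (Kim et al., 2024; Carnevale et al., 2024; Heo et al., 2026). These discrete-time designs rely on many averaging steps per iteration or on slowing the node dynamics down.

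In discrete time, coupling is measured in communication rounds. Optimal methods are known when every $f_i$ is strongly convex (Scaman et al., 2017; Kovalev et al., 2020, 2021). Under sum convexity, the best bound we know is that of Ye et al. (2023),

$$O\big(\sqrt{\chi\kappa}\,(\log r+\log\kappa)\log(1/\varepsilon)\big),\tag{2}$$

where $\chi$ is the condition number of the graph. They conjectured that $\log\kappa$ can be removed. Yarmoshik and Klimenko (2026) proved that $\log r$ is necessary on time-varying graphs, and they report the same conclusion for fixed graphs. The term $\log\kappa$ is the remaining gap.

This paper contributes the following.

- For the network of Lee and Shim (2021), the loss of rate is quadratic in the inverse gain (Theorem 1). No choice of PI gains gives a better order (Proposition 1).
- A windowed PI coupling recovers the rate of any exponentially stable blended iteration arbitrarily closely with a fixed number of rounds per iteration (Theorem 2).
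- For gradient descent, the required gain is independent of $\kappa$ (Theorem 3).
- The term $\log\kappa$ in (2) can be removed, which gives the optimal number of rounds (Theorem 4).
- With one vector per message and the optimal order of gradient evaluations, $\log\kappa$ can be replaced by $\log\log\kappa$, or by any fixed iterate of the logarithm (Theorem 5).

Section 2 proves the two general theorems, and Section 3 applies them to (1) and treats short messages. Section 4 gives the example behind the lower bound, and Section 5 concludes.

For $x=[x_1;\cdots;x_N]$ we use the norm $\|x\|^2=\frac1N\sum_i|x_i|^2$, and we identify $w$ with $1_N\otimes w$. Graphs are undirected and connected. The Laplacian $\mathfrak L$ has eigenvalues $0<\lambda_2\le\dots\le\lambda_N$, and $\chi=\lambda_N/\lambda_2$. The least singular value is $\sigma_m$. We set $\log x=\max\{1,\log_2x\}$, write $\log^{(j)}$ for its $j$-th iterate, and let $\log^*x$ be the least $j\ge1$ with $\log^{(j)}x=1$.

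## 2 Distributed Computation Algorithms with PI Coupling

### 2.1 Continuous-time Coupling

Agent $i$ obeys $\dot x_i=h_i(x_i)+u_i$ with output $y_i=Ex_i$. Each $h_i$ is $L$-Lipschitz, and $E$ has full row rank. The couplings of Lee and Shim (2021) are

$$\begin{aligned}
\dot\xi_i&=-k_\xi EE^\top\textstyle\sum_{j\in\mathcal N_i}(y_j-y_i),\\
\text{(A)}\quad u_i&=k_{\rm P}E^\top\textstyle\sum_{j\in\mathcal N_i}(y_j-y_i)+k_{\rm I}E^\top\sum_{j\in\mathcal N_i}(\xi_j-\xi_i),\\
\text{(B)}\quad u_i&=k_{\rm P}E^\top\textstyle\sum_{j\in\mathcal N_i}(y_j-y_i)-k_{\rm I}E^\top\xi_i,\qquad\sum_i\xi_i(0)=0.
\end{aligned}$$

Put $\mathfrak D=\mathfrak L$ for (A) and $\mathfrak D=I_N$ for (B). With $h(x)=[h_1(x_1);\cdots;h_N(x_N)]$ and $\eta=k_{\rm I}(\mathfrak D\otimes E^\top)\xi$, the network is

$$\dot x=h(x)-Px-\eta,\qquad\dot\eta=Qx,\tag{3}$$

where $P=k_{\rm P}\mathfrak L\otimes E^\top E$ and $Q=k_{\rm I}k_\xi\mathfrak D\mathfrak L\otimes(E^\top E)^2$.

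Let $\Pi$ be the orthogonal projection onto $\mathcal S=\{x:Ex_1=\dots=Ex_N\}$. The matrices $P$ and $Q$ are symmetric, commute, and vanish on $\mathcal S$. In both cases $\eta\in\mathcal S^\perp$. In this notation the *blended dynamics* is

$$\dot s=b(s):=\Pi h(s),\qquad s\in\mathcal S,$$

and we denote its flow by $\varphi_t$.

**Assumption 1.** There are $x^*\in\mathcal S$, $c\ge1$ and $\mu>0$ such that $\|\varphi_t(s)-x^*\|\le ce^{-\mu t}\|s-x^*\|$ for all $s\in\mathcal S$ and $t\ge0$.

This is the assumption of Lee and Shim. We measure the error by $e(t)=\|x(t)-x^*\|+\|\eta(t)-h(x^*)\|$, which is equivalent to theirs.

A *$(\nu,C)$-gauge* is a $C$-Lipschitz function $V$ on $\mathcal S$ such that

$$V(x^*)=0,\qquad V(s)\ge\|s-x^*\|,\qquad V(\varphi_t(s))\le e^{-\nu t}V(s).$$

Necessarily $C\ge1$. Also $\nu\le L$, because $\|\varphi_t(s)-x^*\|\ge e^{-Lt}\|s-x^*\|$.

Assumption 1 provides a gauge for each $\nu\in(0,\mu)$ through the classical formula $V(s)=\sup_{t\ge0}e^{\nu t}\|\varphi_t(s)-x^*\|$. Indeed, only times up to $T_0=\ln c/(\mu-\nu)$ matter in the supremum, so $C=e^{(L+\nu)T_0}$ works. If the blended dynamics is linear, or if the estimate in Assumption 1 holds between any two solutions, the same formula gives $\nu=\mu$ and $C=c$.

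We select the gains through one parameter $k>0$:

$$k_{\rm P}=2k,\quad k_{\rm I}=k,\quad k_\xi=\begin{cases}k&\text{for (A)},\\k\lambda_2&\text{for (B)},\end{cases}\qquad\gamma:=\tfrac12k\lambda_2\sigma_m^2(E).\tag{4}$$

**Theorem 1.** *Let the blended dynamics have a $(\nu,C)$-gauge, and use (A) or (B) with (4) and $\gamma\ge5L$. For every $\omega$ with*

$$0\le\omega<\nu-3CL^3/\gamma^2,$$

*there is $\bar c$ such that all solutions satisfy $e(t)\le\bar ce^{-\omega t}e(0)$. In particular, under Assumption 1 the rate $\mu-\upsilon$, $0<\upsilon<\mu$, is attained whenever*

$$\gamma\ge5L\sqrt{CL/\upsilon},\tag{5}$$

*where $C$ belongs to a gauge with $\nu=\mu-\upsilon/2$.*

**Remark 1.** The proof of Theorem 1(b) in Lee and Shim (2021) uses a Lyapunov function $\bar V$ with constants $c_1$ and $c_3$. Then $\sqrt{\bar V/c_1}$ is a gauge with $\nu=\mu-\upsilon/2$ and $C=\sqrt Nc_3/(2c_1)$. The arithmetic-geometric mean inequality, applied to their constant $\theta_0$, shows that their condition forces

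$$k_{\rm P}\lambda_2\sigma_m^2(E)/L>6\,CL/\upsilon.$$

With the same $C$, condition (5) asks only that the left side be at least $20\sqrt{CL/\upsilon}$.

The gain comes from the integrator, which makes the disagreement respond to the velocity of the network rather than to its position. We capture this with exponentially weighted norms, a device used for gradient tracking by Nedić et al. (2017). Let $[v]^2=\int_0^Te^{2\omega t}\|v(t)\|^2dt$. Below, $c_0$ denotes constants that may change from line to line but do not depend on $T$ or on the initial state.

**Lemma 1.** *Let $\gamma\ge5L$ and $0\le\omega\le L$. Along (3), put $s=\Pi x$ and $d=\dot s-b(s)$. Then*

$$[d]\le3(L/\gamma)^2[b(s)]+c_0e(0),\tag{6}$$

$$e^{\omega T}e(T)\le c_0\big(e^{\omega T}\|s(T)-x^*\|+[b(s)]+e(0)\big).\tag{7}$$

**Proof.** Let $\tilde x=x-s$ and $g=(I-\Pi)h(x)$. Since $\dot s=\Pi h(x)$, we have $\|d\|\le L\|\tilde x\|$. The function $g$ is locally Lipschitz in time, and $\dot{\tilde x}=g-P\tilde x-\eta$. Hence, almost everywhere,

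$$\ddot{\tilde x}+P\dot{\tilde x}+Q\tilde x=\dot g,\qquad\|\dot g\|\le L\big(\|b(s)\|+L\|\tilde x\|+\|\dot{\tilde x}\|\big).\tag{8}$$

Diagonalize $P$ and $Q$ orthogonally on $\mathcal S^\perp$. Their joint eigenvalues are $p=2k\lambda\sigma^2$ and $q=k^2\lambda^2\sigma^4$ for (A), or $q=k^2\lambda_2\lambda\sigma^4$ for (B), where $\lambda\ge\lambda_2$ and $\sigma\ge\sigma_m(E)$. In both cases $p^2\ge4q$ and $q/p\ge\gamma$. So $z^2+pz+q=(z+\gamma_1)(z+\gamma_2)$ with real $\gamma_1,\gamma_2\ge\gamma$.

On the line $\operatorname{Re}z=-\omega$ we have $|z+\gamma_j|\ge4\gamma/5$ and $|z|\le|z+\gamma_j|$. The free response of (8) is at most $c_0(1+t)e^{-\gamma t}e(0)$. Parseval's identity and causality therefore give

$$[\tilde x]\le\Big(\frac5{4\gamma}\Big)^2[\dot g]+c_0e(0),\qquad[\dot{\tilde x}]\le\frac5{4\gamma}[\dot g]+c_0e(0).$$

Insert these bounds into (8) and use $5L/(4\gamma)\le1/4$. This yields $[\dot g]\le\frac{16}{11}L[b(s)]+c_0e(0)$. Now $[d]\le L[\tilde x]$ gives (6), even with $25/11$ in place of $3$.

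Variation of constants and the Cauchy–Schwarz inequality give

$$e^{\omega T}\big(\|\tilde x(T)\|+\|\dot{\tilde x}(T)\|\big)\le c_0\big([\dot g]+e(0)\big).$$

Since $\eta-h(x^*)=(I-\Pi)(h(x)-h(x^*))-P\tilde x-\dot{\tilde x}$, (7) follows. ∎

**Proof of Theorem 1.** Comparing $s(t+\delta)$ with $\varphi_\delta(s(t))$ shows that $\frac{d}{dt}V(s)\le-\nu V(s)+C\|d\|$ almost everywhere. Young's convolution inequality gives

$$[V(s)]\le\frac{C}{\nu-\omega}[d]+c_0e(0).$$

Moreover, $[b(s)]\le L[V(s)]$. Together with (6), these inequalities form a loop of gain $3CL^3/(\gamma^2(\nu-\omega))<1$. Hence $[d]$ and $[b(s)]$ are at most $c_0e(0)$. By the Cauchy–Schwarz inequality,

$$e^{\omega T}V(s(T))\le V(s(0))+\frac{C[d]}{\sqrt{2(\nu-\omega)}}\le c_0e(0),$$

and (7) proves the first claim. Since $CL/\upsilon\ge1$, condition (5) implies both $\gamma\ge5L$ and $3CL^3/\gamma^2<\upsilon/2$. ∎

### 2.2 Windowed Coupling

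Section 4 shows that the gains in (3) must diverge as $\upsilon\to0$. We now give a discrete-time coupling whose strength stays bounded.

Here $h_i$ is an $L$-Lipschitz update map with $L\ge1$, and the *blended iteration* is $s^+=b(s)=\Pi h(s)$ on $\mathcal S$. A $(\nu,C)$-gauge is defined as before, with the decay condition $V(b(s))\le\nu V(s)$. If $\|b^t(s)-x^*\|\le c\nu_0^t\|s-x^*\|$, then $\sup_t\nu^{-t}\|b^t(s)-x^*\|$ is a gauge for each $\nu\in(\nu_0,1)$, by the same argument as above.

A *$\rho$-mixing*, $\rho<1$, is a linear map $M$ with

$$M\Pi=\Pi M=\Pi,\qquad\|M-\Pi\|\le\rho.$$

It is obtained by averaging the outputs only, and it takes $O(\Gamma\log(1/\rho))$ rounds, with $\Gamma$ as follows.

- On a fixed graph, $\Gamma=\sqrt\chi$, by Chebyshev polynomials in $\mathfrak L$ (Scaman et al., 2017).
- On time-varying graphs whose nonzero Laplacian eigenvalues lie in $[\bar\lambda/\chi,\bar\lambda]$, $\Gamma=\chi$, by products of the matrices $I-\mathfrak L(t)/\bar\lambda$.

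In what follows, $M$ may differ from one use to the next.

The network stores $x^0,\dots,x^m$, which estimate $m+1$ consecutive blended iterates, and integrator states $\xi^1,\dots,\xi^m\in\mathcal S^\perp$. A *sweep* performs, simultaneously for $j=1,\dots,m$,

$$p^j=h(x^{j-1})+\xi^j,\qquad x^j\leftarrow p^j-(I-M)p^j,\qquad\xi^j\leftarrow\xi^j-(I-M)p^j.\tag{9}$$

This is a PI update of type (B), and it keeps $\xi^j$ in $\mathcal S^\perp$. All $m$ slots share the same rounds. A *shift* discards $x^0$ and $\xi^1$, lowers all other indices by one, and leaves a copy of $(x^m,\xi^m)$ in slot $m$. One *iteration* is two sweeps followed by a shift.

Each slot of (9) is a dynamic average consensus filter (Zhu and Martínez, 2010). Ying et al. (2018) pipelined consensus steps and used the delayed result. In (9), the inputs of later slots are instead recomputed as earlier slots improve, in the spirit of the parareal method (Lions et al., 2001). The iteration being emulated therefore contains no delay.

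**Theorem 2.** *Let the blended iteration have a $(\nu,C)$-gauge $V$ with $1/2\le\nu<1$. Take $\rho=1/(64L)$ and $m\ge3$. After $t$ iterations,*

$$\|x^0-x^*\|\le D\,(\nu+8^{-m}C)^t,$$

*where $D$ does not depend on $t$. If all $x^j$ start at $s_0\in\mathcal S$ and all $\xi^j$ start at zero, one can take $D=V(s_0)+2C\|h(s_0)-s_0\|$.*

**Remark 2.** An iteration takes $O(\Gamma\log L)$ rounds, whatever $\nu$, $C$ and the tolerated loss $\upsilon$ are. These quantities affect only the window length $m=O(\log(C/\upsilon))$.

**Proof.** In any state, let $p^j=h(x^{j-1})+\xi^j$ and define

$$\delta_j=\|p^j-x^j\|+2\|(I-\Pi)x^j\|,\qquad U=\sum_{j=1}^m\theta^{1-j}\delta_j,\qquad\theta=32L^2,$$

with $\delta_0=0$. Since $\Pi p^j=\Pi h(x^{j-1})$,

$$\|x^j-\Pi h(x^{j-1})\|\le\delta_j.\tag{10}$$

*Effect of a sweep.* Mark the new values by $+$. The identity $x^{j+}-x^j=M(p^j-x^j)+(M-I)(I-\Pi)x^j$ and $\|M\|\le1$ give $\|x^{j+}-x^j\|\le\delta_j$. This also holds for $j=0$, because $x^0$ does not move. By (9), $x^{j+}-\xi^{j+}=h(x^{j-1})$. Hence

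$$\|p^{j+}-x^{j+}\|=\|h(x^{(j-1)+})-h(x^{j-1})\|\le L\delta_{j-1}.$$

Also $\|(I-\Pi)x^{j+}\|\le\rho\|(I-\Pi)p^j\|\le\rho\delta_j$. So $\delta_j^+\le L\delta_{j-1}+2\rho\delta_j$, and

$$U^+\le(L/\theta+2\rho)U=U/(16L).\tag{11}$$

*Effect of a shift.* Put $e_j=\|x^j-x^*\|$. By (10), $e_j\le Le_{j-1}+\delta_j$, so $e_j\le L^me_0+\theta^{m-1}U$ for all $j\le m$. The shift moves $\delta_j$ to slot $j-1$ for $j\ge2$. The new residual in slot $m$ is at most $\delta_m+L(e_m+e_{m-1})$. Therefore

$$U^+\le(\theta+1+2L)U+2L^{m+1}\theta^{1-m}e_0\le35L^2U+8^{-m}e_0,\tag{12}$$

where we used $m\ge3$.

*A full iteration.* Extend the gauge to all states by $\hat V(x)=V(\Pi x)+2CL\|(I-\Pi)x\|$. This function is $3CL$-Lipschitz and dominates $\|x-x^*\|$. Since $\nu\ge1/2$,

$$\hat V(\Pi h(x))\le\nu V(\Pi x)+CL\|(I-\Pi)x\|\le\nu\hat V(x).$$

By (10), a shift thus replaces $\hat V(x^0)$ by at most $\nu\hat V(x^0)+3CLU$. By (11), the two preceding sweeps divide $U$ by at least $256L^2$, and they leave $x^0$ fixed. With (12), one iteration gives

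$$\hat V^+\le\nu\hat V+CU/4,\qquad U^+\le U/4+8^{-m}\hat V.$$

Hence $\hat V+CU$ is multiplied by at most $\nu+8^{-m}C$, and $D$ may be taken to be its initial value. For the stated initialization, $\delta_j=\|h(s_0)-s_0\|$ for every $j\ge1$, so $U\le2\|h(s_0)-s_0\|$. ∎

## 3 Distributed Optimization Algorithms

We return to (1) under the following assumption.

**Assumption 2.** Each $\nabla f_i$ is $\ell$-Lipschitz. The average $F$ is $\alpha$-strongly convex, and $\nabla F$ is $L_F$-Lipschitz with $L_F\le\ell$.

Thus $\kappa=L_F/\alpha$ and $r=\ell/L_F$. We write $F^*=F(w^*)$ and $\nabla f(x)=[\nabla f_1(x_1);\cdots;\nabla f_N(x_N)]$.

### 3.1 Distributed Gradient Descent Method

Take $E=I_n$ and $h_i=-\nabla f_i$ in (3). The blended dynamics is the gradient flow of $F$, which has the rate $\alpha$.

**Theorem 3.** *Under Assumption 2, use (A) or (B) with (4) and $\gamma\ge5\ell$. Then $e(t)\le\bar ce^{-\omega t}e(0)$ for every $0\le\omega<\alpha(1-3\ell^2/\gamma^2)$.*

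A relative loss $\epsilon$ thus needs only $\gamma=O(\ell/\sqrt\epsilon)$, for any $N$ and $\alpha$. The condition of Lee and Shim (2021) requires at least the order $\sqrt N\ell^2/(\epsilon\alpha)$.

**Proof.** Here $b=-\nabla F$, so $\frac d{dt}F(s)\le-|b(s)|^2+|b(s)||d|$. Strong convexity gives $2\alpha(F(s)-F^*)\le|b(s)|^2$. Integrating the derivative of $e^{2\omega t}(F(s)-F^*)$ and using (6), we obtain

$$e^{2\omega T}(F(s(T))-F^*)+\Big(1-\frac\omega\alpha-\frac{3\ell^2}{\gamma^2}\Big)[b(s)]^2\le c_0e(0)\big(e(0)+[b(s)]\big).$$

So $[b(s)]$ and $e^{\omega T}|s(T)-w^*|$ are at most $c_0e(0)$, and (7) applies. ∎

### 3.2 Distributed Nesterov Method with Windowed Coupling

By lowering $\alpha$ if necessary, assume $\kappa\ge4$. Take $E=I_{2n}$ and

$$h_i(w,w')=\Big(v-\frac{\nabla f_i(v)}{L_F},\ w\Big),\qquad v=w+\frac{\sqrt\kappa-1}{\sqrt\kappa+1}(w-w').\tag{13}$$

The blended iteration is Nesterov's method for $F$.

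**Theorem 4.** *Under Assumption 2, apply the windowed coupling to (13) with $\rho=1/(320r)$ and $m=\lceil\log_8(24\kappa)\rceil$. Start all slots at $(w_0,w_0)$, with zero integrators. After $t$ iterations,*

$$\|x^0-(w^*,w^*)\|\le D\Big(1-\frac1{4\sqrt\kappa}\Big)^t,\qquad D=6\sqrt{\frac{F(w_0)-F^*}\alpha}+\frac{12\|\nabla f(w_0)\|}{\sqrt{\alpha L_F}}.$$

*Hence accuracy $\varepsilon$ is reached within*

$$O\big(\Gamma\sqrt\kappa\,\log r\,\log(D/\varepsilon)\big)$$

*communication rounds.*

**Proof.** The map $(w,w')\mapsto v$ is $\sqrt5$-Lipschitz. So $h_i$ has Lipschitz constant at most $\sqrt{5(1+r)^2+1}\le5r=:L$, which is free of $\kappa$. Put

$$A^2=\frac2\alpha(F(w)-F^*),\qquad B=|w+(\sqrt\kappa-1)(w-w')-w^*|.$$

We use the classical estimate that one step of Nesterov's method, from any $(w,w')$, multiplies $A^2+B^2$ by at most $1-1/\sqrt\kappa$ (Nesterov, 2004; for this form, Bansal and Gupta, 2019).

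Let $V=3\sqrt{A^2+B^2}$. We have $|w-w^*|\le A$ and, because $\kappa\ge4$, $|w'-w^*|\le2A+B$. So $V$ dominates the distance to $(w^*,w^*)$. The function $A$ is $\sqrt\kappa$-Lipschitz, since $|\nabla F|^2\le2L_F(F-F^*)$, and $B$ is $\sqrt{2\kappa}$-Lipschitz. Thus $V$ is a gauge with $\nu=1-1/(2\sqrt\kappa)$ and $C=6\sqrt\kappa$.

Our choice of $m$ gives $m\ge3$ and $8^{-m}C\le1/(4\sqrt\kappa)$. At the initial point, $B\le A$ and $\|h(s_0)-s_0\|=\|\nabla f(w_0)\|/L_F$. Theorem 2 now gives the claim. ∎

**Remark 3.** The known lower bounds allow a round to carry any number of linear combinations of past gradients, so our algorithm belongs to their model.

- For bounded $r$, the bound $\Omega(\Gamma\sqrt\kappa\log(1/\varepsilon))$ is due to Scaman et al. (2017) for fixed graphs and to Kovalev et al. (2021) for time-varying graphs.
- For general $r$, Yarmoshik and Klimenko (2026) prove $\Omega(\chi\sqrt\kappa\log r\log(1/\varepsilon))$ on time-varying graphs with $\chi\ge886$. They quote a 2026 note announcing the version with $\sqrt\chi$ for fixed graphs.

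Theorem 4 matches these bounds up to a constant factor as $\varepsilon\to0$. One final mixing of $O(\Gamma\log N)$ rounds turns our mean-square estimate into an estimate for every agent.

### 3.3 Distributed Accelerated Method with Short Messages

The messages in Theorem 4 contain $O(\log\kappa)$ vectors. Most of the improvement survives with a single vector.

**Theorem 5.** *There is an absolute constant $c_*$ with the following property. Under Assumption 2, for each $j\ge1$, an algorithm that sends one vector of $\mathbb R^n$ per message reaches $\|x-w^*\|\le\varepsilon$ using at most*

$$c_*^j\sqrt\kappa\,\log(D/\varepsilon)$$

*gradient evaluations per agent and*

$$c_*^j\,\Gamma\sqrt\kappa\,(\log r+\log^{(j)}\kappa)\log(D/\varepsilon)$$

*rounds. Here $w_0$ is the common starting point and $D=|w_0-w^*|+\|\nabla f(w^*)\|/\ell$.*

The case $j=1$ recovers (2). The idea for larger $j$ is to average accurately only once per proximal step, and to solve the proximal problems recursively.

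A *problem* $\phi=(\phi_i)$ is a family satisfying Assumption 2 with known constants $(\ell,L_\Phi,\alpha)$ and $\ell\le rL_\Phi$, where $r$ is fixed throughout. Its average is $\Phi$, its minimizer is $w_\phi$, and its *size* is $K=\sqrt{L_\Phi/\alpha}$. Now $\Pi x=\bar x$ is the mean, and $M$ is a $\frac12$-mixing. A *state* is a pair $(x,\xi)$ with $\bar\xi=0$, and its error is

$$\mathcal E_\phi(x,\xi)=\|x-w_\phi\|+\|\nabla\phi(w_\phi)+\xi\|/\ell.$$

A *solver* maps every state to a state with at most half the error. We use two elementary operations.

*Tracking.* With $R'=R+\lceil\log_2r\rceil$, the operation $\mathsf T_R$ computes

$$x'=M^{R'}x,\qquad g'=M^{R'}(\nabla\phi(x')+\xi),\qquad\xi'=g'-\nabla\phi(x').$$

Then $\bar x'=\bar x$ and $\bar\xi'=0$. For $\delta\ge2^{-R}\mathcal E_\phi(x,\xi)$,

$$\|x'-\bar x\|\le\delta,\qquad\|g'-\nabla\Phi(\bar x)\|\le2L_\Phi\delta,\qquad\mathcal E_\phi(x',\xi')\le2|\bar x-w_\phi|+3\delta.\tag{14}$$

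Indeed, $\|x'-\bar x\|\le\delta/r$ and $\|\nabla\phi(x')+\xi\|\le\ell\mathcal E_\phi(x,\xi)$. So $g'$ is within $\ell\delta/r$ of its mean $\Pi\nabla\phi(x')$, which is within $\ell\delta/r$ of $\nabla\Phi(\bar x)$. The last bound follows from $\nabla\phi(w_\phi)+\xi'=(I-\Pi)(g'+\nabla\phi(w_\phi)-\nabla\phi(x'))$.

*Regularization at $x$.* Let $\psi_i=\phi_i+\frac\sigma2|\cdot-x_i|^2$. This is a problem with all three constants increased by $\sigma$. Its average $\Psi$ equals $\Phi+\frac\sigma2|\cdot-\bar x|^2$ up to a constant. Monotonicity of $\nabla\Phi$ gives $\langle\bar x-w_\psi,w_\psi-w_\phi\rangle\ge0$. Hence

$$\max\{\|x-w_\psi\|,|w_\psi-w_\phi|\}\le\|x-w_\phi\|,\qquad\mathcal E_\psi(x,\xi)\le2\mathcal E_\phi(x,\xi).\tag{15}$$

The second bound uses $\|\nabla\psi(w_\psi)-\nabla\phi(w_\phi)\|\le(\ell+\sigma)\|x-w_\phi\|$.

Say that $\mathsf H(K_0,G,H)$ holds, with $G\ge1$, if every problem of size $K\le K_0$ has a solver using at most $GK$ gradient evaluations and $HK$ mixings. The next lemma adapts the recursive regularization of Allen-Zhu (2018) and Lan et al. (2023).

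**Lemma 2.** *Assume $\mathsf H(K_0,G,H)$. For a problem of size $K\le K_0$ and a state of error $\mathcal E$, the network can compute $u$ with*

$$|\nabla\Phi(\bar u)|\le\alpha\mathcal E/6,\qquad\|u-w_\phi\|\le\mathcal E,$$

*using at most $24GK$ gradient evaluations and $24HK$ mixings.*

**Proof.** Let $\phi^0=\phi$ and $S=\lceil\log_2K\rceil$. For $j=0,\dots,S$, run the solver for $\phi^j$ six times from the current state, and call the first component of the result $u^j$. Obtain $\phi^{j+1}$ by regularizing $\phi^j$ at $u^j$ with $\sigma_j=3\cdot4^j\alpha$. Output $u=u^S$.

The problem $\phi^j$ has convexity constant $4^j\alpha$ and size at most $\min\{K,1+2^{-j}K\}$. These sizes sum to at most $4K$, which gives the cost.

By (15), stage $j$ ends with error at most $\epsilon_j=32^{-j}\mathcal E/64$, and $\|u^{j+1}-u^j\|\le\epsilon_j+\epsilon_{j+1}$. Hence $\|u-u^j\|\le2\epsilon_j$, and $\|u-w_\phi\|\le3\epsilon_0\le\mathcal E$. The gradient of $\Phi^S$ has Lipschitz constant at most $2\cdot4^S\alpha$, and

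$$\nabla\Phi(\bar u)=\nabla\Phi^S(\bar u)-\sum_{j<S}\sigma_j(\bar u-\bar u^j).$$

Therefore $|\nabla\Phi(\bar u)|\le\frac{\alpha\mathcal E}{64}\big(2+6\sum_j8^{-j}\big)\le\alpha\mathcal E/6$. ∎

The outer loop is an accelerated proximal method with a relative error test (Güler, 1992; Monteiro and Svaiter, 2013).

**Lemma 3.** *Let $1\le\tau\le K$ and assume $\mathsf H(2\tau,G,H)$. Every problem of size $K$ has a solver using $O(GK)$ gradient evaluations and $O\big((H+\log(rK)/\tau)K\big)$ mixings.*

**Proof.** Scale the problem so that $L_\Phi=1$. Let $(x,\xi)$ be the input state and $\mathcal E$ its error. Set

$$J=\lceil32K/\tau\rceil,\quad R=\lceil15+3\log_2K\rceil,\quad\beta_t=\frac{\tau^2t}2,\quad B_t=\sum_{l\le t}\beta_l=\frac{\tau^2t(t+1)}4.$$

Starting from $x_0=z_0=x$, do the following for $t=1,\dots,J$, always with the original $\xi$. Subscripts now denote steps.

1. Put $y_t=(B_{t-1}x_{t-1}+\beta_tz_{t-1})/B_t$. Let $\psi$ be $\phi$ regularized at $y_t$ with $\sigma=\tau^{-2}$, and use $\tau^{-2}$ as its convexity constant. Its size is at most $2\tau$.
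2. Apply $\mathsf T_R$ for $\psi$ to $(y_t,\xi)$. Apply Lemma 2 for $\psi$ to the resulting state, obtaining $u$.
3. Apply $\mathsf T_R$ for $\phi$ to $(u,\xi)$, obtaining $x_t$ and $g_t$. Put $z_t=z_{t-1}-\beta_tg_t$.

Finally, apply $\mathsf T_R$ for $\phi$ to $(x_J,\xi)$. Since $J\le33K/\tau$, the cost is as claimed.

Let $\delta=14K2^{-R}\mathcal E$, so that $\delta\le\mathcal E/(2340K^2)$. Define $Y_t\ge0$ by

$$Y_t^2=2B_t\big(\Phi(\bar x_t)-\Phi(w_\phi)\big)+\|z_t-w_\phi\|^2.$$

We prove by induction that

$$Y_t\le\mathcal E+2\tau^2Jt\delta\le2\mathcal E,\qquad\|x_t-w_\phi\|\le4K\mathcal E.\tag{16}$$

The middle inequality follows from $2\tau^2J^2\le2178K^2$, and the case $t=0$ is clear.

Assume (16) at $t-1$. Then $\|y_t-w_\phi\|\le4K\mathcal E$, and (15) gives $\mathcal E_\psi(y_t,\xi)\le10K\mathcal E$. By (14), the state passed to Lemma 2 has error at most

$$2|\bar y_t-w_\psi|+3\delta\le9K\mathcal E.$$

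Lemma 2 and (15) give $\mathcal E_\phi(u,\xi)\le14K\mathcal E$. So (14) holds with our $\delta$ in step 3 as well.

Write $g=\nabla\Phi(\bar x_t)$, $\Delta=|\bar x_t-\bar y_t|$ and

$$a=\tau^2|\nabla\Psi(\bar x_t)|=|\tau^2g+\bar x_t-\bar y_t|.$$

Strong convexity of $\Psi$ gives $|\bar y_t-w_\psi|\le\Delta+a$. Since $\bar x_t=\bar u$, Lemma 2 gives $6a\le2(\Delta+a)+3\delta$. Thus $a\le\Delta/2+3\delta/4$, and $a^2\le\Delta^2+\delta^2$.

Let $\hat Y_t$ be $Y_t$ with $z_{t-1}-\beta_tg$ in place of $z_t$. By convexity of $\Phi$ and $\beta_t^2\le\tau^2B_t$,

$$\begin{aligned}\hat Y_t^2-Y_{t-1}^2&\le2B_{t-1}\langle g,\bar x_t-\bar x_{t-1}\rangle+2\beta_t\langle g,\bar x_t-\bar z_{t-1}\rangle+\beta_t^2|g|^2\\&\le B_t\big(2\langle g,\bar x_t-\bar y_t\rangle+\tau^2|g|^2\big)=B_t\tau^{-2}(a^2-\Delta^2)\le t^2\delta^2.\end{aligned}$$

Since $\|g_t-g\|\le2\delta$, we get $Y_t\le\hat Y_t+2\beta_t\delta\le Y_{t-1}+2\tau^2t\delta$. Strong convexity of $\Phi$ gives $|\bar x_t-w_\phi|\le KY_t/\sqrt{B_t}$. With $B_t\ge1/2$ and $\|x_t-\bar x_t\|\le\delta$, this completes (16).

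Finally, $B_J\ge256K^2$ implies $|\bar x_J-w_\phi|\le\mathcal E/8$. By (14), the output has error at most $\mathcal E/4+3\delta\le\mathcal E/2$. ∎

**Proof of Theorem 5.** First let $K\le2$, and let the input have error $\mathcal E$. Ten times, apply $\mathsf T_{10}$ and replace $x$ by $x'-g'/L_\Phi$, keeping the original $\xi$. An exact gradient step contracts by $1-K^{-2}\le3/4$. So, by (14), $\epsilon=\|x-w_\phi\|$ obeys

$$\epsilon^+\le\tfrac34\epsilon+3\cdot2^{-10}(\epsilon+\mathcal E).$$

After ten steps, $\epsilon\le\mathcal E/8$, and one more $\mathsf T_{10}$ gives a state of error at most $\mathcal E/2$. Thus $\mathsf H(2,O(1),O(\log r))$ holds.

Let $\Lambda(K)=2\log_2(2K)$, and let $\Lambda^j$ be its $j$-th iterate. We claim that, for a large absolute constant $c_1$, every problem of size $K$ has a solver using at most

$$c_1^jK\ \text{ gradient evaluations and }\ c_1^j\big(\Lambda^j(K)+\log r\big)K\ \text{ mixings}.$$

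For $j=1$, use Lemma 3 with $\tau=1$. To pass from $j$ to $j+1$, we may assume $K\ge2$. Use Lemma 3 with $\tau=\log_2(2K)\le K$. Since $2\tau=\Lambda(K)$ and $\Lambda$ is increasing, its hypothesis holds with $G=c_1^j$ and $H=c_1^j(\Lambda^{j+1}(K)+\log r)$. Also $\log(rK)/\tau=O(\log r)$. This proves the claim.

Since $\Lambda(16y)\le16\log y$ for $y\ge1$, we have $\Lambda^j(\sqrt\kappa)\le16\log^{(j)}\kappa$. Each mixing takes $O(\Gamma)$ rounds with one vector. Running the solver $\lceil\log(D/\varepsilon)\rceil$ times from $(w_0,0)$ completes the proof. ∎

Table 1 compares the bounds. For each fixed $j\ge2$, Theorem 5 improves the order of (2) without worsening either of the other two measures. Its constants are large, so that improvement is asymptotic.

**Table 1.** Orders of complexity under Assumption 2, omitting the logarithm of the accuracy.

| Study | Rounds | Vectors per message | Gradient evaluations |
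|---|---|---|---|
| Lower bounds (Remark 3) | $\Gamma\sqrt\kappa\log r$ | any | $\sqrt\kappa$ |
| Ye et al. (2023), fixed graphs | $\Gamma\sqrt\kappa(\log r+\log\kappa)$ | $1$ | $\sqrt\kappa$ |
| Theorem 4 | $\Gamma\sqrt\kappa\log r$ | $\log\kappa$ | $\sqrt\kappa\log\kappa$ |
| Theorem 5, fixed $j$ | $\Gamma\sqrt\kappa(\log r+\log^{(j)}\kappa)$ | $1$ | $\sqrt\kappa$ |
| Theorem 5, $j=\log^*\kappa$ | $2^{O(\log^*\kappa)}\Gamma\sqrt\kappa\log r$ | $1$ | $2^{O(\log^*\kappa)}\sqrt\kappa$ |

## 4 An Exactly Solvable Example

Consider (3) for two agents with $E=I_2$ and arbitrary positive gains. On $\mathcal S^\perp$, the matrices $P$ and $Q$ are scalars $p$ and $q$. For the gains (4), $p=4\gamma$ and $q=4\gamma^2$.

**Proposition 1.** *Let $0<\upsilon<\mu\le L/4$, and suppose that $\max\{p,\sqrt q\}\le\frac18L\sqrt{L/\upsilon}$. There are linear $L$-Lipschitz $h_1,h_2$ whose blended dynamics has a $(\mu,1)$-gauge, while (3) has a solution that decays at exactly the rate $\mu-\upsilon$.*

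**Proof.** Identify $\mathbb R^2$ with $\mathbb C$. Put $a=-\mu+\mathrm iL/4$ and $z=a+\upsilon$. Choose $\zeta$ with $\zeta^2=\upsilon(\upsilon+p+q/z)$, and let $h_{1,2}(x)=(a\pm\zeta)x$.

Each of $\upsilon$, $p$ and $q/|z|$ is at most $L^2/(16\upsilon)$, so $|\zeta|\le L/2$. Since $|a|\le L/2$, both maps are $L$-Lipschitz. The blended dynamics $\dot s=as$ has the gauge $|s|$.

In the coordinates $s=(x_1+x_2)/2$ and $v=(x_1-x_2)/2$, the network is

$$\dot s=as+\zeta v,\qquad\dot v=(a-p)v+\zeta s-\eta_1,\qquad\dot\eta_1=qv.$$

It has the solution $(s,v,\eta_1)=(\zeta,\upsilon,q\upsilon/z)e^{zt}$, and $\operatorname{Re}z=-(\mu-\upsilon)$. ∎

Hence the order $L\sqrt{L/\upsilon}$ in (5) cannot be improved by any tuning of (A) or (B).

## 5 Conclusion

For the PI network of Lee and Shim, a loss $\upsilon$ in the rate requires a gain of order $\upsilon^{-1/2}$ in the worst case, and this order suffices for a given gauge constant. In discrete time, a window of PI filters recovers the blended rate with bounded coupling and gives the optimal number of rounds under sum convexity. Our discrete-time algorithms need zero-sum initial integrators, as coupling (B) does. We have not shown that rounds, message length and gradient evaluations can all be optimal at once. Theorem 5 achieves this up to the factor $2^{O(\log^*\kappa)}$, and whether that factor is necessary remains open.
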